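\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{mathtools,amsfonts,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{natbib}
\usepackage{algorithm,algorithmic}
\usepackage[colorlinks,citecolor=blue,linkcolor=magenta]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator*{\argmax}{arg\,max}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ld}{\mathrm{Ldim}}
\newcommand{\BR}{\mathsf{BR}}
\newcommand{\Nout}{N_{\mathrm{out}}}
\newcommand{\Nin}{N_{\mathrm{in}}}
\newcommand{\kout}{k_{\mathrm{out}}}
\newcommand{\kin}{k_{\mathrm{in}}}
\newcommand{\hstar}{h^{\star}}
\newcommand{\opt}{\mathcal{M}^{\star}}
\newcommand{\Std}{\mathsf{Revealed}\text{-}\mathsf{Std}}
\newcommand{\Arb}{\mathsf{Revealed}\text{-}\mathsf{Arb}}
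\newcommand{\Wtd}{\gamma\text{-}\mathsf{Weighted}}

\title{What Is the Price of Hiding Classifiers\\ in Online Strategic Classification?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In online strategic classification, agents alter their features along the edges of a manipulation graph in order to be labeled positive. Shao, Xie and Yang (2025) studied a decision-maker who hides the current classifier, so that agents respond to a $\gamma$-discounted average of the earlier ones. Let $d$ be the Littlestone dimension of the hypothesis class, let $K$ be the product of the maximum in-degree and out-degree of the graph, and let $L=(1-\gamma)^{-1}$. They proved a mistake bound of $O(dLK\ln K)$, gave lower bounds of $\Omega(dL)$ and $\Omega(dK)$ in separate regimes, and left the gap open. We close it, up to absolute constants, for all values of the parameters. The optimal deterministic mistake bound is $\Theta(K+L)$ for $d=1$, and
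\[
\Theta\!\left(d\,(K+L)\,\frac{\ln (K+L)}{\ln(2+L/K)}\right)\qquad\text{for } d\ge2 .
\]
Up to a logarithm, the costs of manipulation and of memory therefore add. We also determine the optimal dependence on the size of the class, the optimal bound on non-realizable sequences, and the optimal bounds for revealed classifiers, where a logarithmic gap had remained.
\end{abstract}

\section{Introduction}\label{sec:intro}

A decision-maker who classifies people must expect them to adapt to the rule in use \citep{hardt}. A lender, for instance, sees a credit file only after the applicant has rearranged it. In the online version of the problem, agents arrive one at a time, and the changes open to them are the edges of a \emph{manipulation graph} on the feature space \citep{zc,aby}. The decision-maker sees where each agent ends up and its true label, but not where it started.

Most of the literature lets the agent see the current classifier. \citet{sxy} asked what happens when it is withheld and agents respond to an average of past classifiers, discounted by a factor $\gamma$. Two difficulties appear. First, a qualified agent who is rejected may already have moved. The feature vector that would have justified accepting it is then one of up to $K=\kin\kout$ candidates, where $\kin$ and $\kout$ bound the in- and out-degrees. Second, agents may need about $L=(1-\gamma)^{-1}$ rounds to react to a change of classifier.

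The algorithm of \citet{sxy} waits out this delay after every update, and makes $O(dLK\ln K)$ mistakes on a class of Littlestone dimension $d$. Their lower bounds treat the two difficulties separately. One is $\Omega(dL)$, on graphs of constant degree. The other is $\Omega(dK)$, in the limit $\gamma\to0$ and for $\kout\ge(1+\Omega(1))\kin$. Their first open problem is to close this gap:
\begin{center}
\textbf{Do the costs of manipulation and of memory multiply?}
\end{center}

We show that they do not. Agents are slow to notice that a feature vector has become positive, but they can be made to notice within one round that it has become negative. For this, the decision-maker first spends about $L$ rounds making all feature vectors look almost equally attractive. It then only shrinks the positive region, for as long as it can. One payment of $L$ mistakes thus covers a long series of updates.

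\paragraph{Our Contributions.} All results concern deterministic learners and are tight up to absolute constants.
\begin{itemize}
\item For hidden classifiers, we determine the optimal mistake bound as a joint function of $d$, $|\cH|$, $\kin$, $\kout$ and $\gamma$. It is always $O(d(K+L)\ln K)$. The exact logarithmic factor depends on the ratio $L/K$.
\item For revealed classifiers, we show that the logarithms in the upper bounds $O(dK\ln K)$ of \citet{sxy} and $O(d\kout\ln\kout)$ of \citet{cmms} are necessary for every $d\ge2$.
\item We remove the realizability assumption, and find the optimal bound for hidden classifiers when the best hypothesis errs on at most $\nu$ agents. It is at most $O(K\nu+d(K+L)\ln K)$, so the agents' memory need not multiply $\nu$.
\end{itemize}

\subsection{Related Work}
Our results connect to three lines of research.

\paragraph{(I) Mistake bounds on manipulation graphs.}
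For revealed classifiers and maximum degree $\Delta$, \citet{aby} proved an upper bound of $O(\Delta\ln|\cH|)$ and a lower bound of $\Omega(\Delta)$. They also showed that deterministic learners lose a factor $\Theta(\Delta)$ on the errors of the best hypothesis. \citet{cmms} obtained the bounds $O(d\kout\ln\kout)$ and $\Omega(d\kout)$, and \citet{ayz} characterized the optimal bound of each instance by a combinatorial dimension. \citet{hms} extended the $\Omega(d\Delta)$ bound to randomized learners and found the optimal agnostic regret of such learners for finite classes. These four papers assume that an agent who cannot be accepted stays where it is.

\paragraph{(II) Withholding the classifier.}
Limited disclosure has been studied in batch models, for example by \citet{ghalme} and \citet{hr}. The closest work to ours is \citet{sxy}, whose model we use unchanged. Our algorithms build on two existing ideas. One is a biased vote among copies of an optimal online learner, in which a copy is split when the feedback is ambiguous. This is the method of \citet{cmms} and \citet{sxy}, and such splitting goes back at least to \citet{al}. The other is the $O(|\cH|)$ algorithm of \citet{sxy}, whose positive region only ever shrinks. Our reset procedure makes the benefit of shrinking available again after an arbitrary history.

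\paragraph{(III) The price of bandit feedback.}
In $k$-class online learning, bandit feedback costs deterministic learners a factor $\Theta(k\ln k)$ \citep{long,geneson}, already in dimension two \citep{gt}; see \citet{fhmm} for finite sets of experts. The lower bounds of Long, Geneson and Tang use a second-moment estimate for linear functions over a finite field, and we borrow this idea. Our additions are a graph that simulates bandit feedback with $\Omega(\kin\kout)$ labels whatever the agents believe, and an unbalanced, multi-level version of the construction that charges the learner repeatedly for the agents' memory.

\section{Model}\label{sec:model}

We follow \citet{sxy}. An \emph{instance} consists of a feature space $\cX$, a nonempty class $\cH\subseteq\{0,1\}^{\cX}$ and a directed graph $G$ on $\cX$, all known to the decision-maker (the \emph{learner}). Round $t=1,2,\dots$ proceeds as follows.
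\begin{enumerate}[nosep]
\item The learner chooses any classifier $h_t:\cX\to\{0,1\}$.
\item An agent with features $x_t$ and label $y_t$ arrives and moves to a node $v_t$.
\item The learner sees the \emph{observation} $(v_t,y_t)$. It makes a mistake if $h_t(v_t)\ne y_t$.
\end{enumerate}
A mistake is a \emph{false positive} if $y_t=0$ and a \emph{false negative} if $y_t=1$.

\paragraph{Manipulation Graph.}
Every node has a self-loop. The out- and in-neighborhoods $\Nout[x]$ and $\Nin[x]$ therefore contain $x$, and their sizes are at most $\kout$ and $\kin$. We assume $\kin,\kout\ge2$, since otherwise no agent can move. For $f:\cX\to\mathbb R$, let $\BR_f(x)=\argmax_{v\in\Nout[x]}f(v)$.

\paragraph{Agent Behavior Models.}
\begin{itemize}
\item ($\Arb$) The agent moves to an arbitrary, adversarially chosen $v_t\in\BR_{h_t}(x_t)$.
\item ($\Std$) The same, except that $v_t=x_t$ if $h_t$ vanishes on $\Nout[x_t]$.
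\item ($\Wtd$) For a known $\gamma\in(0,1)$, define the \emph{scores}
\[
s_1\equiv0,\qquad s_{t+1}=\gamma s_t+h_t .
\]
The agent moves to an arbitrary $v_t\in\BR_{s_t}(x_t)$. For $t\ge2$, the function $s_t$ is a positive multiple of the discounted average of $h_1,\dots,h_{t-1}$, so the two have the same best responses.
\end{itemize}
Throughout, $K=\kin\kout\ge4$ and $L=(1-\gamma)^{-1}$. All scores lie in $[0,L]$.

\paragraph{Learner's Objective.}
A hypothesis $h$ is \emph{correct} on the agent $(x,y)$ if $\max_{v\in\Nout[x]}h(v)=y$. A sequence of agents is \emph{realizable} if some $\hstar\in\cH$ is correct on all of them. The optimal mistake bound of an instance is the least number of mistakes that a deterministic learner can guarantee on all realizable sequences. Fix an integer $d\ge1$ and $N\in\{2,3,\dots,\infty\}$. For a behavior model $\phi$, let $\opt_\phi$ be the supremum of the optimal mistake bound over all instances with $\ld(\cH)\le d$, $|\cH|\le N$ and degrees at most $\kin,\kout$.

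Here $\ld(F)$ is the largest depth of a complete binary tree of points shattered by the class $F$. It equals the optimal non-strategic mistake bound of $F$ \citep{littlestone}. Write $F_{u\to y}=\{h\in F:h(u)=y\}$. Littlestone's Standard Optimal Algorithm assigns to each nonempty $F$ of finite dimension a classifier $f_F$ such that
\begin{equation}\label{eq:soa}
y\ne f_F(u)\quad\Longrightarrow\quad F_{u\to y}=\emptyset\ \text{ or }\ \ld(F_{u\to y})<\ld(F).
\end{equation}
If $\ld(F)=0$, then $F=\{f_F\}$.

\subsection{Summary of Results}
One function describes all three models. For $B\ge K$, put
\begin{equation}\label{eq:phi}
n=\min\{N,B^d\},\qquad \rho=\frac{2B}{K},\qquad
\Phi(K,B)=\begin{cases}
n, & n\le B,\\[2pt]
B\left(1+\dfrac{\ln(n/B)}{\ln\rho}\right), & n\ge B.
\end{cases}
\end{equation}
\begin{itemize}
\item Our main result (Theorems~\ref{thm:wtd-upper} and~\ref{thm:wtd-lower}) is that, for all $d,N,\kin,\kout$ and $\gamma$,
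\[
\opt_{\Wtd}=\Theta\big(\Phi(K,K+L)\big).
\]
For $N=\infty$ this is the bound in the abstract. For $d\ge2$, it is then of order $dK\ln K$ when $L\le K$, and of order $dL$ when $L\ge K^{1+\varepsilon}$ for a fixed $\varepsilon>0$. In between, it can exceed the sum of these two expressions: at $L=K\ln K$ it has order $dK\ln^2K/\ln\ln K$.
\item For revealed classifiers (Theorems~\ref{thm:rev-upper} and~\ref{thm:rev-lower}),
\[
\opt_{\Arb}=\Theta\big(\Phi(K,K)\big),\qquad \opt_{\Std}=\Theta\big(\Phi(2\kout,2\kout)\big).
\]
For $N=\infty$ and $d\ge2$, these are $\Theta(dK\ln K)$ and $\Theta(d\kout\ln\kout)$.
\item Theorem~\ref{thm:agnostic} gives the optimal bound for hidden classifiers on non-realizable sequences.
\end{itemize}

\section{Revealed Classifiers}\label{sec:rev}

We begin with revealed classifiers, and develop the tools in the generality that Section~\ref{sec:wtd} needs. The proofs are in Appendix~\ref{app:rev}.

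\subsection{Upper Bound}

Algorithm~\ref{alg:main} has a parameter $B\ge K$ and works in phases. It keeps a multiset of \emph{experts}. An expert is a nonempty class $F\subseteq\cH$. It predicts with $f_F$ and has weight $w(F)=(4B)^{\ld(F)}$. An expert that is found to be wrong stops voting, and the experts that replace it do not vote until the next phase. The positive region can therefore only shrink during a phase.

Consecutive phases are separated by a procedure \textsc{Reset}, which in this section takes no rounds. A round of a phase is \emph{steady} if it is not the first round of the phase and $h_t=h_{t-1}$. After a false negative, the algorithm considers the set
\begin{equation}\label{eq:U}
U_t=\Big\{u\in\textstyle\bigcup_{x\in\Nin[v_t]}\Nout[x]\ :\ h_t(u)=0\Big\},\qquad |U_t|\le K .
\end{equation}

\begin{algorithm}[t]
\caption{Voting in shrinking phases}\label{alg:main}
\begin{algorithmic}[1]
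\STATE \textbf{Initialization:} let $E$ be the lighter of $\{\cH\}$ and $\{\{h\}:h\in\cH\}$. Empty classes are always discarded.
\LOOP
\STATE Start a phase: $W\gets w(E)$, active experts $A\gets E$, waiting experts $E'\gets\emptyset$.
\REPEAT
\STATE \underline{Prediction}: $h_t(v)=1$ if and only if $w(\{F\in A:f_F(v)=1\})\ge W/(4B)$.
\IF{the round is a false positive}
\STATE For each $F\in A$ with $f_F(v_t)=1$, remove $F$ from $A$ and add $F_{v_t\to0}$ to $E'$.
\ENDIF
\UNTIL{a false negative occurs in a steady round $t$}
\STATE For each $F\in A$ with $f_F\equiv0$ on $U_t$, remove $F$ from $A$ and add all $F_{u\to1}$, $u\in U_t$, to $E'$.
\STATE End the phase: $E\gets A\cup E'$. Run \textsc{Reset}.
\ENDLOOP
\end{algorithmic}
\end{algorithm}

A phase costs $O(B)$ mistakes and divides the total weight by at least $\rho=2B/K$. The analysis needs agents to respond to the current classifier only in steady rounds.

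\begin{lemma}[Mistake bound of Algorithm~\ref{alg:main}]\label{lem:phases}
Suppose that $v_t\in\BR_{h_t}(x_t)$ in every steady round, and that \textsc{Reset} takes at most $B-2$ rounds. Then Algorithm~\ref{alg:main} makes at most $18\,\Phi(K,B)$ mistakes on every realizable sequence.
\end{lemma}

\begin{theorem}[Upper bounds for revealed classifiers]\label{thm:rev-upper}
We have $\opt_{\Arb}\le18\,\Phi(K,K)$ and $\opt_{\Std}\le18\,\Phi(2\kout,2\kout)$.
\end{theorem}

\subsection{Lower Bound}

\begin{theorem}[Lower bounds for revealed classifiers]\label{thm:rev-lower}
We have $\opt_{\Arb}=\Omega(\Phi(K,K))$ and $\opt_{\Std}=\Omega(\Phi(2\kout,2\kout))$.
\end{theorem}

We want a graph that remains hard when the classifier is hidden. The graph that \citet{sxy} use in the limit $\gamma\to0$ does not remain hard for a fixed $\gamma>0$. The learner can label its leaves positive for one round and then label everything negative. The leaves keep a small advantage in score, so a qualified agent moves to a leaf and discloses its branch. We therefore build a graph in which \emph{every} node can conceal an agent's origin. Let
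\[
q=(\kin-1)(\kout-1)+1,\qquad\text{so that}\qquad \max\{2,K/4\}\le q\le K .
\]

\begin{lemma}[Gadget]\label{lem:gadget}
For every nonempty set $Q$ of at most $q$ \emph{types}, there is a countable graph with degrees at most $\kin,\kout$, and an assignment of a type to each node, such that:
\begin{enumerate}[label=(G\arabic*),nosep]
\item for every node $v$ and type $i$, some out-neighborhood contains both $v$ and a node of type $i$;
\item the nodes are partitioned into \emph{cells}, each of which is an out-neighborhood consisting of one node or of two nodes of the same type.
\end{enumerate}
\end{lemma}

The gadget is infinite only for convenience. All our lower bounds also hold on finite graphs (Appendix~\ref{app:finite}).

\paragraph{Blocks.}
A \emph{block} is an instance given by a finite index set $I$ and finitely many maps $\pi:I\to Q_\pi$ with $|Q_\pi|\le q$. Its graph consists of one gadget $\Gamma_\pi$ with types $Q_\pi$ for each $\pi$, and one isolated node $o$. For $a\in I$, the hypothesis $h^a$ labels a node of $\Gamma_\pi$ positive exactly when its type is $\pi(a)$, and labels $o$ negative.

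An observation $(v,y)$ \emph{fits} a hypothesis in a given round if the hypothesis is correct on some agent $(x,y)$ that may move to $v$ in that round. A deterministic learner depends only on the observations. The adversary may therefore produce the observations first, and choose the target and the agents afterwards. A \emph{move} is an observation $(v,y)$, where some agent may move to $v$, of one of two kinds. Either it fits every hypothesis and \emph{hits nothing}, or it \emph{hits} one designated type $i$ of one gadget $\Gamma_\pi$ and fits every $h^a$ with $\pi(a)\neq i$. For example, $(o,0)$ is a move that hits nothing.

A block \emph{forces $m$ mistakes with noise $\nu$} if, whatever classifiers were played before, the adversary can make finitely many moves in it that cause at least $m$ mistakes, and all but at most $\nu$ of which fit one hypothesis. We omit the noise when it is zero. The \emph{sum} of several blocks has the disjoint union of their graphs and all combinations of their hypotheses. The class sizes multiply. The dimension is at most the sum of the dimensions, since a non-strategic learner can treat the parts separately. Forced mistakes and noise add, since the adversary can play the blocks in turn.

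\begin{lemma}[Top move]\label{lem:top}
Consider $\Arb$, $\Wtd$, or $\Std$ with $\kin=2$. In every round and every gadget there is a move, called a \emph{top move}, that causes a mistake. In the $\Wtd$ model it can be made at any node $v$ of maximum score in the gadget. It then hits nothing if $h_t(v)=0$, and hits the type of $v$ if $h_t(v)=1$.
\end{lemma}

A single gadget gives $q-1$ mistakes. To obtain a logarithmic factor more, we let the adversary play many times in dimension two. We declare each type either \emph{light} or \emph{heavy}. In the application, a light type is shared by few hypotheses and a heavy type by many.

\begin{definition}[Epoch]
An \emph{$(m,b)$-epoch on $\lambda$ gadgets} is a strategy of the adversary that applies to any gadgets $\Gamma_1,\dots,\Gamma_\lambda$ of a block, after any history. It makes finitely many moves in these gadgets or at $o$, causes at least $m$ mistakes, and then selects an index $j$ such that:
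\begin{enumerate}[label=(E\arabic*),nosep]
\item no heavy type of a gadget other than $\Gamma_j$ was hit;
\item at most $b$ moves hit light types of $\Gamma_j$.
\end{enumerate}
\end{definition}

For every $\lambda$, making $m$ top moves in $\Gamma_1$ and selecting $j=1$ is an $(m,m)$-epoch.

\begin{lemma}[Repeating epochs in dimension two]\label{lem:amplify}
Let $p\le q/2$ be prime, and let $\lambda\ge2$ and $D\ge1$ be integers with $\lambda^{4D}\le p$. There is a block with at most $\lambda^{4D}p$ hypotheses and Littlestone dimension at most $2$ that has the following property. If there is an $(m,b)$-epoch on $\lambda$ gadgets, then the block forces $Dm$ mistakes with noise $D\lfloor 8b/p\rfloor$.
\end{lemma}

With $\lambda=2$, $p=\Theta(K)$ and $m=b=\lfloor p/8\rfloor$, this block forces $\Omega(K\ln K)$ mistakes without noise. Theorem~\ref{thm:rev-lower} follows by taking sums of blocks of suitable sizes.

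\section{Best Response to the Discounted History}\label{sec:wtd}

We now turn to the $\Wtd$ model, and set $B=K+L$. The proofs are in Appendix~\ref{app:wtd}.

\subsection{Upper Bound}

\begin{theorem}[Upper bound on $\opt_{\Wtd}$]\label{thm:wtd-upper}
For all $d\ge1$, $2\le N\le\infty$, $\kin,\kout\ge2$ and $\gamma\in(0,1)$,
\[
\opt_{\Wtd}\le18\,\Phi(K,K+L).
\]
\end{theorem}

We run Algorithm~\ref{alg:main} with the following procedure. The learner can carry it out because it knows its own past classifiers.
\begin{quote}
\textsc{Reset}: for $\lceil L\rceil$ rounds, set $h_t(v)=1$ if and only if $s_t(v)<L/2$, and ignore the observations.
\end{quote}

\begin{lemma}[Reset]\label{lem:reset}
After \textsc{Reset}, any two scores differ by at most $1$.
\end{lemma}

\begin{lemma}[Agents follow a shrinking classifier]\label{lem:follow}
Suppose that any two values of $s_{t_0}$ differ by at most $1$, and that $h_{t_0}\ge h_{t_0+1}\ge\dots\ge h_{t-1}=h_t$ pointwise, where $t>t_0$. Then $\BR_{s_t}(x)\subseteq\BR_{h_t}(x)$ for every $x$.
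\end{lemma}

These two lemmas supply the hypothesis of Lemma~\ref{lem:phases}. Steering the scores to the middle of their range is what keeps the reset short: letting them decay below $1$ would take about $L\ln L$ rounds. The slower reset is useful if only an upper bound $\bar L\ge L$ is known. Playing the all-negative classifier for $\lceil\bar L\ln\bar L\rceil$ rounds brings every score into $[0,1]$, which gives the bound $18\,\Phi(K,K+\bar L\ln\bar L)$.

\subsection{Lower Bound}

\begin{theorem}[Lower bound on $\opt_{\Wtd}$]\label{thm:wtd-lower}
For all $d\ge1$, $2\le N\le\infty$, $\kin,\kout\ge2$ and $\gamma\in(0,1)$,
\[
\opt_{\Wtd}=\Omega\big(\Phi(K,K+L)\big).
\]
\end{theorem}

The agents' memory gives the adversary a better epoch.

\begin{lemma}[Waiting]\label{lem:wait}
In the $\Wtd$ model, for all integers $\lambda\ge1$ and $1\le m\le L/20$, there is an $(m,m/\lambda)$-epoch on $\lambda$ gadgets.
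\end{lemma}

The learner faces a dilemma. If it keeps light nodes attractive, the adversary collects false positives on them. These are spread over $\lambda$ gadgets, so some gadget is hardly affected. If the learner lets light nodes fade, the adversary waits until they are far behind and then chooses a light target. For the next $\Omega(L)$ rounds, qualified agents keep moving to heavy nodes, where they cannot be told from unqualified ones.

When $L\ge K$, we use Lemma~\ref{lem:amplify} with $\lambda$ of order $L/K$. Each epoch then yields $\Omega(L)$ mistakes, and about $\ln K/\ln(2+L/K)$ epochs fit into dimension two. This is the source of the ratio of logarithms in the main result.

\section{Non-Realizable Sequences}\label{sec:agnostic}

We now allow the best hypothesis to be incorrect on at most $\nu$ agents, where the integer $\nu\ge0$ is known. Let $\opt_{\Wtd}(\nu)$ be the resulting optimal mistake bound, with $N=\infty$. As before, $B=K+L$ and $\rho=2B/K$.

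\begin{theorem}[Optimal bound with noise]\label{thm:agnostic}
If $d=1$, then $\opt_{\Wtd}(\nu)=\Theta(K\nu+B)$. If $d\ge2$, then
\[
\opt_{\Wtd}(\nu)=\Theta\left(\min_{2\le\mu\le\rho}\left\{\mu K\nu+dB\,\frac{\ln(\mu K)}{\ln\mu}\right\}\right).
\]
\end{theorem}

The parameter $\mu$ controls how readily the learner labels a node positive. A larger $\mu$ reduces the number of resets, but makes each noisy agent more expensive. For $d\ge2$ the algorithm uses $\nu$ only to choose $\mu$. The choice $\mu=2$ gives $O(K\nu+dB\ln K)$ mistakes for all $\nu$ at once. The proof is in Appendix~\ref{app:agnostic}.

\section{Discussion and Future Directions}

We have determined the worst-case cost of hiding the classifier for deterministic learners. For classes of unrestricted size and agents who break ties arbitrarily, hiding costs at most a constant factor exactly when $(1-\gamma)^{-1}=O(\kin\kout)$. Once $(1-\gamma)^{-1}\ge(\kin\kout)^{1+\varepsilon}$, the degrees no longer affect the order of the bound.

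Several questions remain. Our adversary chooses the agents after the observations, so the lower bounds do not cover randomized learners. It would be interesting to extend the results of \citet{hms} to hidden classifiers. Our hard graphs are very large and rely on adversarial tie-breaking, and better bounds may be possible on small graphs or under a fixed tie-breaking rule. Finally, we do not know whether the logarithmic loss from knowing only an upper bound on $\gamma$ is necessary.

\begin{thebibliography}{99}
\bibitem[Ahmadi et~al.(2023)]{aby} S.~Ahmadi, A.~Blum, and K.~Yang. Fundamental bounds on online strategic classification. In \emph{EC}, 2023. arXiv:2302.12355.
\bibitem[Ahmadi et~al.(2024)]{ayz} S.~Ahmadi, K.~Yang, and H.~Zhang. Strategic Littlestone dimension: Improved bounds on online strategic classification. In \emph{NeurIPS}, 2024. arXiv:2407.11619.
\bibitem[Auer and Long(1999)]{al} P.~Auer and P.~M. Long. Structural results about on-line learning models with and without queries. \emph{Machine Learning}, 36, 1999.
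\bibitem[Cohen et~al.(2024)]{cmms} L.~Cohen, Y.~Mansour, S.~Moran, and H.~Shao. Learnability gaps of strategic classification. In \emph{COLT}, 2024. arXiv:2402.19303.
\bibitem[Filmus et~al.(2024)]{fhmm} Y.~Filmus, S.~Hanneke, I.~Mehalel, and S.~Moran. Bandit-feedback online multiclass classification: Variants and tradeoffs. arXiv:2402.07453, 2024.
\bibitem[Geneson(2021)]{geneson} J.~Geneson. A note on the price of bandit feedback for mistake-bounded online learning. arXiv:2101.06891, 2021.
\bibitem[Geneson and Tang(2024)]{gt} J.~Geneson and L.~Tang. Bounds on the price of feedback for mistake-bounded online learning. arXiv:2401.05794, 2024.
\bibitem[Ghalme et~al.(2021)]{ghalme} G.~Ghalme, V.~Nair, I.~Eilat, I.~Talgam-Cohen, and N.~Rosenfeld. Strategic classification in the dark. In \emph{ICML}, 2021.
\bibitem[Hardt et~al.(2016)]{hardt} M.~Hardt, N.~Megiddo, C.~Papadimitriou, and M.~Wootters. Strategic classification. In \emph{ITCS}, 2016.
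\bibitem[Hikri and Rosenfeld(2026)]{hr} I.~Hikri and N.~Rosenfeld. Ambiguous strategic classification. arXiv:2606.10137, 2026.
\bibitem[Hutton et~al.(2026)]{hms} C.~Hutton, A.~Melrod, and H.~Shao. On randomized algorithms in online strategic classification. In \emph{COLT}, PMLR 336:3635--3665, 2026.
\bibitem[Littlestone(1988)]{littlestone} N.~Littlestone. Learning quickly when irrelevant attributes abound: A new linear-threshold algorithm. \emph{Machine Learning}, 2:285--318, 1988.
\bibitem[Long(2020)]{long} P.~M. Long. New bounds on the price of bandit feedback for mistake-bounded online multiclass learning. \emph{Theoretical Computer Science}, 808, 2020.
\bibitem[Shao et~al.(2025)]{sxy} H.~Shao, S.~Xie, and K.~Yang. Should decision-makers reveal classifiers in online strategic classification? In \emph{ICML}, 2025. arXiv:2506.01936.
\bibitem[Zhang and Conitzer(2021)]{zc} H.~Zhang and V.~Conitzer. Incentive-aware PAC learning. In \emph{AAAI}, 2021.
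\end{thebibliography}

\appendix

\section{Omitted Proofs from Section~\ref{sec:rev}}\label{app:rev}

\subsection{Proofs of Lemma~\ref{lem:phases} and Theorem~\ref{thm:rev-upper}}

\begin{proof}[Proof of Lemma~\ref{lem:phases}]
Let $\Lambda=4B$, and let $W_0\le\min\{N,\Lambda^d\}$ be the initial weight.

\paragraph{The target survives.}
Whenever $\hstar$ is correct on the agent of round $t$, two facts hold.
\begin{enumerate}[label=(F\arabic*),nosep]
\item If the round is a false positive, then $\hstar(v_t)=0$.
\item If it is a steady false negative, then $\hstar(u)=1$ for some $u\in U_t$.
\end{enumerate}
For (F1), $y_t=0$ means that $\hstar$ vanishes on $\Nout[x_t]$, which contains $v_t$. For (F2), we have $v_t\in\BR_{h_t}(x_t)$ and $h_t(v_t)=0$, so $h_t$ vanishes on $\Nout[x_t]$. Thus $\Nout[x_t]\subseteq U_t$, and $y_t=1$ gives the claim. By (F1) and (F2), some expert in $A\cup E'$ contains $\hstar$ at all times.

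\paragraph{Progress in a phase.}
Consider a phase that starts with weight $W$ and ends in round $t$. Every expert left in $A$ predicts $1$ somewhere on $U_t$. Since $h_t$ vanishes on $U_t$, these experts weigh at most $KW/\Lambda$ in total. By \eqref{eq:soa}, every removed expert $F$ was replaced by at most $K$ experts, each of weight at most $w(F)/\Lambda$. So $w(E')\le KW/\Lambda$ as well. The next phase starts with weight at most $2KW/\Lambda=W/\rho$.

A phase that starts with $W<\Lambda$ never ends. Indeed, all its experts are singletons, and by (F1) no false positive removes $\{\hstar\}$. This expert has weight $1>W/\Lambda$, so $h_t\ge\hstar$ throughout. A steady false negative would contradict (F2).

\paragraph{Mistakes in a phase.}
Each false positive removes weight at least $\max\{1,W/\Lambda\}$ from $A$, so there are at most $\min\{W,\Lambda\}$ of them. A round that is not steady is the first of the phase or directly follows a false positive. There is at most one steady false negative. The phase therefore has at most $2\min\{W,\Lambda\}+2$ mistakes.

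\paragraph{The total.}
If $n<B$, then $n=N$ and $W_0\le n<\Lambda$. There is only one phase, with at most $2n+2\le3n$ mistakes.

Now let $n\ge B$. If the $j$th phase ends, then $W_0\rho^{-(j-1)}\ge\Lambda$. Since $B\ge4$, this gives
\[
(j-1)\ln\rho\le\min\{\ln(N/B),\,(d-1)\ln(4B)\}\le2\ln(n/B).
\]
So at most $2+2\ln(n/B)/\ln\rho$ phases are started. Each, together with the reset that follows it, has at most $(8B+2)+(B-2)=9B$ mistakes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rev-upper}]
For $\Arb$, apply Lemma~\ref{lem:phases} with $B=K$. For $\Std$, a false negative implies that $v_t=x_t$ and that $h_t$ vanishes on $\Nout[v_t]$. Replace \eqref{eq:U} by $U_t=\Nout[v_t]$. The proof above used only (F2), the bound $|U_t|\le K$ and the fact that $h_t$ vanishes on $U_t$. It therefore applies with both $K$ and $B$ replaced by $2\kout$.
\end{proof}

\subsection{Proofs of Lemmas~\ref{lem:gadget} and~\ref{lem:top}}

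\begin{proof}[Proof of Lemma~\ref{lem:gadget}]
Merging types preserves (G1) and (G2), so assume $|Q|=q$. We construct nodes together with two kinds of sets: cells, and \emph{wide sets}, which consist of $\kout$ nodes of distinct types. Each set is \emph{owned} by one of its members.

Start with one node of any type, and process the nodes in order of creation. When we reach $v$, it lies only in the set with which it was created, or in no set if it is the first node. Do the following.
\begin{enumerate}
\item If $v$ is not yet in a cell, give it one. If $v$ owns no set, create the cell $\{v\}$, owned by $v$. Otherwise create a new node $v'$ of the same type and the cell $\{v,v'\}$, owned by $v'$.
\item Consider the types that differ from that of $v$ and do not occur in a wide set containing $v$. Their number is $(\kin-2)(\kout-1)$ if $v$ was created in a wide set, and $(\kin-1)(\kout-1)$ otherwise. Split them into groups of size $\kout-1$. For each group, create one new node of each of its types. These nodes and $v$ form a wide set, owned by one of the new nodes.
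\end{enumerate}
In the limit, every node owns exactly one set. It lies in exactly one cell and in exactly $\kin-1$ wide sets, and these wide sets together contain every type. Define $\Nout[x]$ to be the set owned by $x$. Then every node has a self-loop, out-degree at most $\kout$ and in-degree $\kin$, and (G1) and (G2) hold.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:top}]
Let $f=s_t$ in the $\Wtd$ model and $f=h_t$ in the $\Arb$ model. The function $f$ takes finitely many values, so it attains its maximum over $\Gamma_\pi$. Let $v$ be any maximizer. Every in-neighbor of $v$ may move to $v$.

If $h_t(v)=0$, output $(v,1)$. For each $a$, (G1) gives an in-neighbor of $v$ that can reach a node of type $\pi(a)$, so the observation fits $h^a$. If $h_t(v)=1$, output $(v,0)$. The agent whose out-neighborhood is the cell of $v$ shows that this fits every $h^a$ for which $\pi(a)$ is not the type of $v$. Both observations are mistakes.

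Now consider $\Std$ with $\kin=2$. A node lies in at most one out-neighborhood besides its cell, so by (G1) some $\Nout[x]$ contains every type. If $h_t$ vanishes on the gadget, then $(x,1)$ is a mistake and hits nothing. Otherwise some cell contains a positive node. The agent with this cell as its out-neighborhood moves to a positive node $v$ of the cell. Then $(v,0)$ is a mistake and hits the type of $v$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:amplify}}

We first record a standard second-moment estimate, of the kind used by \citet{long}, \citet{geneson} and \citet{gt}. For $\sigma,z\in\FF_p$, let $\ell_{\sigma,z}=\{(a_1,a_2)\in\FF_p^2:a_2-\sigma a_1=z\}$. Call the slope $\sigma$ \emph{good} for a set $V\subseteq\FF_p^2$ if every union of at most $p/8$ lines of slope $\sigma$ contains at most half of $V$.

\begin{lemma}\label{lem:slopes}
If $V\neq\emptyset$, then fewer than $p^2/|V|$ slopes are not good for $V$.
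\end{lemma}

\begin{proof}
Let $C_\sigma=\sum_z|V\cap\ell_{\sigma,z}|^2$. By Cauchy--Schwarz, $C_\sigma\ge|V|^2/p$. Two distinct points share at most one line, so $\sum_\sigma C_\sigma\le p|V|+|V|^2$. The nonnegative numbers $C_\sigma-|V|^2/p$ thus sum to at most $p|V|$, and fewer than $p^2/|V|$ of them exceed $|V|^2/p$. For any other slope, Cauchy--Schwarz shows that at most $p/8$ lines contain at most $\sqrt{(p/8)\cdot2|V|^2/p}=|V|/2$ points of $V$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:amplify}]
Let $R=\lambda^D$, so that $R^4\le p$ and $D\lambda\le R$.

\paragraph{The block.}
Choose disjoint sets $Y_\tau\subseteq\FF_p$ of size $R^3$, one for each word $\tau\in[\lambda]^D$. Put $I_\tau=Y_\tau\times\FF_p$ and $I=\bigcup_\tau I_\tau$, so $|I|=R^4p$. Choose also disjoint sets of slopes $S_{i,j}\subseteq\FF_p$ for $i\in[D]$ and $j\in[\lambda]$, each of size $\lfloor p/R\rfloor\ge p/(2R)$. For each $\sigma\in S_{i,j}$, the block has a gadget with $2p\le q$ types, given by
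\[
\pi_\sigma(a_1,a_2)=\begin{cases}(a_2-\sigma a_1,\ \text{light}),&\tau_i=j,\\ (a_2-\sigma a_1,\ \text{heavy}),&\tau_i\ne j,\end{cases}
\qquad\text{for }(a_1,a_2)\in I_\tau .
\]

\paragraph{Its dimension.}
For a node $v$, let $P(v)=\{a\in I:h^a(v)=1\}$. For two nodes of one gadget, these sets are equal or disjoint. For nodes of different gadgets, they lie on lines of different slopes. Also $P(o)=\emptyset$. Hence $|P(v)\cap P(v')|\ge2$ implies $P(v)=P(v')$. Suppose a tree of depth $3$ is shattered, with root $v$ and with $v'$ the child along the edge labeled $1$. Then $|P(v)\cap P(v')|\ge2$ and $P(v)\setminus P(v')\neq\emptyset$, a contradiction.

\paragraph{The adversary.}
The adversary plays $D$ epochs, which select indices $j_1,\dots,j_D$. Before epoch $i$, call a word \emph{live} if it begins with $j_1,\dots,j_{i-1}$. For each live word we maintain a set $V_\tau\subseteq I_\tau$ with two properties:
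\begin{itemize}[nosep]
\item $|V_\tau|\ge2^{-(i-1)}R^3p$;
\item for each $a\in V_\tau$, all but at most $(i-1)\lfloor8b/p\rfloor$ of the moves so far fit $h^a$.
\end{itemize}
Initially $V_\tau=I_\tau$.

Let $i\le D$. Since $2^{i-1}\le R/2$, we have $|V_\tau|\ge2R^2p$. By Lemma~\ref{lem:slopes}, fewer than $R\cdot p/(2R^2)=p/(2R)$ slopes fail to be good for some live $V_\tau$. So for each $j\in[\lambda]$ there is a slope $\sigma_j\in S_{i,j}$ that is good for all of them. Play the epoch on the gadgets of $\sigma_1,\dots,\sigma_\lambda$, and let $j_i$ be the selected index.

Consider a live word with $\tau_i=j_i$. The points of $V_\tau$ have heavy types in the $\lambda-1$ gadgets that were not selected. By (E1), all moves in those gadgets fit them. In the selected gadget they have light types. By (E2), at most $p/8$ light types of that gadget were hit more than $8b/p$ times. Delete the points of these types from $V_\tau$. Since $\sigma_{j_i}$ is good, at least half of $V_\tau$ remains. For each remaining point $a$, at most $\lfloor8b/p\rfloor$ moves of this epoch fail to fit $h^a$. Both properties thus hold for $i+1$.

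After $D$ epochs, the set $V_{(j_1,\dots,j_D)}$ is nonempty, and any of its points serves as the target.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:rev-lower}}

We choose the parameters for a general $B$, so that the same calculation also serves Theorem~\ref{thm:wtd-lower}.

\begin{lemma}\label{lem:assemble}
Let $B\ge K$ and $n_0=\max\{2,\lceil B/24\rceil\}$. Suppose that, in a behavior model $\phi$:
\begin{enumerate}[label=(\roman*),nosep]
\item for every integer $2\le n'\le n_0$, some block with $n'$ hypotheses and dimension $1$ forces $n'-1$ mistakes;
\item if $K\ge256$, there is an $(m,b)$-epoch on $\lceil\rho\rceil$ gadgets with $m\ge B/384$ and $b\le K/128$.
\end{enumerate}
Then $\opt_\phi=\Omega(\Phi(K,B))$.
\end{lemma}

\begin{proof}
Let $n$ and $\rho\ge2$ be as in \eqref{eq:phi}. If $n\le B$, apply (i) with $n'=\min\{\lfloor n\rfloor,n_0\}\ge n/24$. This forces at least $n/48$ mistakes.

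Now let $n>B$, so that $d\ge2$. Put $u=\ln n/\ln B\in(1,d]$ and $\theta=\ln(n/B)/\ln\rho$. Then $\Phi(K,B)=B(1+\theta)$.

\paragraph{Case 1: $B\le\rho^{16}$ or $n/B\le\rho^{16}$.}
Here $\theta\le16u$, so $\Phi(K,B)\le17uB$. Take the sum of $\lfloor u\rfloor$ blocks from (i), each with $n_0\le B$ hypotheses. It has dimension at most $d$ and at most $B^u=n\le N$ hypotheses. It forces at least $\lfloor u\rfloor n_0/2\ge uB/96$ mistakes.

\paragraph{Case 2: $B>\rho^{16}$ and $n/B>\rho^{16}$.}
Here
\[
K/16=B/(8\rho)\ge B/\rho^4\ge\sqrt B>256 .
\]
By Bertrand's postulate there is a prime $p$ with $q/4<p\le q/2$. It satisfies $\sqrt B\le K/16<p\le B$. Put
\[
\lambda=\lceil\rho\rceil\le\rho^2,\qquad r=\min\{\sqrt B,\,n/B\}\ge\rho^8\ge\lambda^4,\qquad D=\left\lfloor\frac{\ln r}{4\ln\lambda}\right\rfloor\ge\frac{\ln r}{16\ln\rho}.
\]
Then $\lambda^{4D}\le r\le p$, and the epoch in (ii) has $8b<p$. Lemma~\ref{lem:amplify} gives a block of dimension at most $2$, with at most $rB\le\min\{B^2,n\}$ hypotheses, that forces $DB/384$ mistakes without noise.

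Take the sum of $c=\max\{1,\lfloor u/2\rfloor\}\ge u/4$ copies. It has dimension at most $d$ and at most $n$ hypotheses. We have $c\ln r\ge\frac18\ln(n/B)$: this is immediate if $r=n/B$, and follows from $c\ge u/4$ if $r=\sqrt B$. So $cD\ge\theta/128$, and the sum forces $\Omega(B\theta)$ mistakes. As $\theta>16$, this is $\Omega(\Phi(K,B))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rev-lower}]
We check the conditions of Lemma~\ref{lem:assemble} with $B=K$. For $\Std$, we use gadgets with $\kin=2$, so that $K=2\kout$.

For $2\le n'\le q$, the \emph{basic block} has $I=[n']$ and one gadget, with $\pi$ the identity. Each node is positive under at most one hypothesis, so the dimension is $1$. After $n'-1$ top moves, some type has not been hit. The block thus forces $n'-1$ mistakes, and (i) follows from $n_0\le q$. For (ii), use the epoch made of $m=b=\lfloor K/128\rfloor\ge K/256$ top moves.
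\end{proof}

\subsection{Finite Graphs Suffice}\label{app:finite}

Suppose that every learner can be made to err $m$ times on an instance with countable $\cX$ and finite degrees. Let $\cX_1\subseteq\cX_2\subseteq\cdots$ be finite sets with union $\cX$. Restricting the graph and the class to $\cX_i$ does not increase the degrees, the size of the class or its dimension. We claim that the lower bound holds for one of these restrictions.

Otherwise, each restriction has a learner that makes fewer than $m$ mistakes. View each of them as a $\{0,1\}$-valued function of a finite sequence of observations and a node, extended by zero where it is undefined. The domain is countable, so a subsequence converges pointwise to a learner on $\cX$. Some finite play causes this learner $m$ mistakes. The legality of the play and its mistakes depend on finitely many values of the learner: those at prefixes of the play and at out-neighbors of its agents. For large $i$ in the subsequence, these nodes lie in $\cX_i$ and the $i$th learner has the same values. The same play then causes it $m$ mistakes, a contradiction. The argument applies to all three models, with or without noise.

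\section{Omitted Proofs from Section~\ref{sec:wtd}}\label{app:wtd}

\subsection{Proof of Theorem~\ref{thm:wtd-upper}}

\begin{proof}[Proof of Lemma~\ref{lem:reset}]
Fix $v$ and let $\delta_t=s_t(v)-L/2$. Since $(1-\gamma)L=1$, we have $\delta_{t+1}=\gamma\delta_t+h_t(v)-\frac12$. During the reset, $h_t(v)=1$ exactly when $\delta_t<0$. Therefore
\[
|\delta_{t+1}|=\left|\gamma|\delta_t|-\tfrac12\right|\le\max\left\{|\delta_t|-\tfrac12,\ \tfrac12\right\}.
\]
At the start $|\delta_t|\le L/2$, so after $\lceil L\rceil$ rounds $|\delta_t|\le\frac12$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:follow}]
Suppose $h_t(u)=1$ and $h_t(v)=0$. Then $h_i(u)=1$ for all $t_0\le i<t$, and $h_{t-1}(v)=0$. Hence
\[
s_t(u)-s_t(v)=\gamma^{t-t_0}\big(s_{t_0}(u)-s_{t_0}(v)\big)+\sum_{i=t_0}^{t-1}\gamma^{t-1-i}\big(h_i(u)-h_i(v)\big)\ge-\gamma^{t-t_0}+1>0 .
\]
So every node that $h_t$ labels positive has a higher score than every node that it labels negative.
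\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wtd-upper}]
Run Algorithm~\ref{alg:main} with $B=K+L$. The reset takes $\lceil L\rceil\le B-2$ rounds. At the start of each phase, the scores differ by at most $1$: they are all zero before the first phase, and Lemma~\ref{lem:reset} covers the others. Within a phase, the threshold is fixed and $A$ only loses experts, so the classifiers are pointwise nonincreasing. By Lemma~\ref{lem:follow}, $v_t\in\BR_{h_t}(x_t)$ in every steady round. Now apply Lemma~\ref{lem:phases}.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:wait}}

\begin{proof}
Note that $L\ge20$. Call a node or a cell light if its type is light.

\paragraph{Stage 1: waiting.}
For at most $T=\lceil3L\rceil$ rounds, the adversary follows the first rule that applies.
\begin{enumerate}
\item If a node of maximum score in some $\Gamma_j$ has $h_t(v)=0$, make a top move there. It hits nothing.
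\item If a light node $v$ of some $\Gamma_j$ has $h_t(v)=1$ and has maximum score in its cell, output $(v,0)$. By (G2), this is a move that hits the type of $v$.
\item Otherwise output $(o,0)$, and call the round \emph{quiet}.
\end{enumerate}
Rules 1 and 2 cause mistakes. The stage stops as soon as they have been used $m$ times in total. Whether or not this happens, only light types are hit, and there are at most $m$ hits. Select a gadget $\Gamma_j$ that received at most $m/\lambda$ of them. If rules 1 and 2 were used $m$ times, the epoch is complete.

\paragraph{The scores after Stage 1.}
Otherwise $T$ rounds have passed, and fewer than $m\le L/20$ of them were not quiet. Note that $\gamma^T\le e^{-3}<1/20$.

Let $M_t$ be the maximum score in $\Gamma_j$. We always have $M_{t+1}\ge\gamma M_t$. In a quiet round rule 1 does not apply, so $M_{t+1}\ge\gamma M_t+1$. At the end of the stage, the maximum is therefore at least
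\[
L(1-\gamma^T)-m\ge0.9L .
\]

Next consider a light cell of $\Gamma_j$. In a quiet round, its nodes of maximum score are labeled $0$. If the cell has one node, its final score is at most $L\gamma^T+m\le0.1L$. If it has two nodes, with scores $s\ge s'$, define
\[
\psi=\max\{s+s',\ 2s-1\}.
\]
After a quiet round, the two scores are at most $\gamma s$ and $\gamma s'+1$. Each of the quantities $\gamma s+\gamma s'+1$, $2\gamma s-1$ and $2(\gamma s'+1)-1$ is at most $\gamma\psi+1$, so the new value of $\psi$ is at most $\gamma\psi+1$. After any other round, the scores are at most $\gamma s+1$ and $\gamma s'+1$, and the new value is at most $\gamma\psi+2$. Initially $\psi\le2L$, so at the end
\[
\psi\le2L\gamma^T+L(1-\gamma^T)+m\le1.1L .
\]
Both scores are then at most $(1.1L+1)/2\le0.6L$.

\paragraph{Stage 2: exploiting the delay.}
Make $m$ top moves in $\Gamma_j$. In one round a score changes by $h_t(v)-s_t(v)/L\in[-1,1]$. Throughout this stage, the maximum score in $\Gamma_j$ is thus at least $0.85L$, and every light score there is at most $0.65L$. The moves cause $m$ mistakes and hit only heavy types of $\Gamma_j$. So (E1) holds, and (E2) holds with $b=m/\lambda$.
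\end{proof}

\subsection{Proof of Theorem~\ref{thm:wtd-lower}}

\begin{proof}
We check the conditions of Lemma~\ref{lem:assemble} with $B=K+L$.

\paragraph{Condition (i).}
Since $\max\{K/4,L/20\}\ge B/24$, we have $n_0\le\max\{q,\lfloor L/20\rfloor+1\}$. If $n'\le q$, use the basic block. Otherwise $1\le n'-1\le L/20$, and we use a variant of the replicated stars of \citet{sxy}. Let $I=[n']$. For each $j\in[n']$, take a gadget with one light and one heavy type, where $\pi_j(a)$ is light exactly when $a=j$. At every node, all hypotheses but at most one agree, so the dimension is $1$.

Play the epoch of Lemma~\ref{lem:wait} with $\lambda=n'$ and $m=n'-1$, and let $j$ be the selected index. Since $m/\lambda<1$, the light type of $\Gamma_j$ is never hit. Neither is the heavy type of any other gadget. So all moves fit $h^j$.

\paragraph{Condition (ii).}
Let $K\ge256$. We claim that for every integer $\lambda\ge2$ there is an $(m,b)$-epoch on $\lambda$ gadgets with
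\begin{equation}\label{eq:epoch}
m\ge\frac B{384}\qquad\text{and}\qquad b\le\max\left\{\frac K{128},\ \frac L{64\lambda}\right\}.
\end{equation}
If $L\le K/2$, use $m=b=\lfloor K/128\rfloor$ top moves; then $m\ge K/256\ge B/384$. If $L>K/2$, use Lemma~\ref{lem:wait} with $m=\lfloor L/64\rfloor\ge L/128\ge B/384$. This proves the claim. For $\lambda=\lceil\rho\rceil\ge2L/K$, the bound on $b$ is $K/128$, as required.
\end{proof}

\section{Omitted Proofs from Section~\ref{sec:agnostic}}\label{app:agnostic}

\subsection{Proof of the Upper Bound in Theorem~\ref{thm:agnostic}}

\begin{proof}
Fix $\hstar\in\cH$ that is incorrect on at most $\nu$ agents. Call their rounds \emph{noisy} and all other rounds \emph{clean}. A false positive yields the \emph{report} $(\{v_t\},0)$, and a steady false negative yields the report $(U_t,1)$.

In the algorithms below, each phase starts with scores that differ by at most $1$, and its classifiers are nonincreasing. Lemma~\ref{lem:follow} therefore applies, and so do (F1) and (F2). Thus a report $(U,y)$ from a clean round has $\hstar(u)=y$ for some $u\in U$.

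\paragraph{The algorithm for general $d$.}
Fix $\mu\in[2,\rho]$, and put $\beta=1/(4\mu)$ and $r=\lceil\rho/\mu\rceil\le2\rho/\mu$. An expert is now a pair $(F,w)$ of a nonempty class and a positive weight. We start with the single expert $(\cH,1)$. At the start of a phase, all experts are active and have no \emph{charges}, and $W$ denotes their total weight. The phase runs as follows.
\begin{itemize}
\item Set $h_t(v)=1$ if and only if the active experts with $f_F(v)=1$ weigh at least $\beta W/K$.
\item Charge each report $(U,y)$ to every active expert with $f_F\equiv1-y$ on $U$.
\item When an expert $(F,w)$ has $r$ charges, replace it by the following inactive experts: $(F,\beta w)$, and $(F_{u\to y},\beta w/(rK))$ for each of its charges $(U,y)$ and each $u\in U$ with $F_{u\to y}\neq\emptyset$.
\item When the active weight is at most $2\beta W$, end the phase and run \textsc{Reset}.
\end{itemize}

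\paragraph{One phase.}
A false positive is charged to experts of total weight at least $\beta W/K$. A steady false negative is charged to weight at least $2\beta W-K\cdot\beta W/K=\beta W$. No expert is charged more than $r$ times, so there are at most $rK/\beta\le16B$ reports. Every round that is not steady is the first of the phase or follows a report. A phase and its reset therefore have at most $32B+1+\lceil L\rceil\le33B$ mistakes.

The replacements of $(F,w)$ weigh at most $2\beta w$. So a phase ends with total weight at most $4\beta W=W/\mu$.

\paragraph{The number of phases.}
Let $\alpha=\beta/(2K)$ and
\[
\Psi=\sum_{(F,w):\ \hstar\in F}w\,\alpha^{\ld(F)} .
\]
Initially $\Psi\ge\alpha^d$, and $\Psi$ never exceeds the total weight. Consider the replacement of an expert $(F,w)$ with $\hstar\in F$. The copy $(F,\beta w)$ retains a $\beta$ fraction of its contribution to $\Psi$. If at least $r/2$ of its charges come from clean rounds, the contribution does not decrease at all. Indeed, by \eqref{eq:soa}, the replacements that contain $\hstar$ and have smaller dimension then weigh at least $(r/2)\cdot\beta w/(rK)=\alpha w$.

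Replacements are inactive, so they are not replaced again in the same phase. Hence a phase multiplies $\Psi$ by at least $\beta$, and it can decrease $\Psi$ only if it has more than $r/2$ noisy rounds. There are at most $2\nu/r$ such phases. After $J$ completed phases we have $\mu^{-J}\ge\alpha^d\beta^{2\nu/r}$, so
\[
J\le d\,\frac{\ln(8\mu K)}{\ln\mu}+\frac{2\nu}{r}\cdot\frac{\ln(4\mu)}{\ln\mu}\le2d\,\frac{\ln(\mu K)}{\ln\mu}+\frac{3\mu K\nu}{B}.
\]
The number of mistakes is at most $33B(J+1)$, which gives the bound for $d\ge2$.

\paragraph{The case $d=1$.}
In a first phase, play $f_{\cH}$ until there have been $2\nu+1$ reports. Each report $(U,y)$ has $f_{\cH}\equiv1-y$ on $U$. By \eqref{eq:soa}, the set $\bigcup_{u\in U}\cH_{u\to y}$ then has at most $K$ members. The target belongs to at least $\nu+1$ of these sets, and at most $2K$ hypotheses do so. Call them the candidates.

Run \textsc{Reset}. In a second phase, which never ends, label a node positive if some remaining candidate does. Discard a candidate $h$ once $\nu+1$ false positives of this phase have had $h(v_t)=1$. By (F1), $\hstar$ is never discarded. There are at most $2K(\nu+1)$ false positives, and the number of rounds that are not steady exceeds theirs by at most one. Since $h_t\ge\hstar$, (F2) shows that every steady false negative is noisy. The total is $O(K\nu+K+L)$.
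\end{proof}

\subsection{Proof of the Lower Bound in Theorem~\ref{thm:agnostic}}

\begin{proof}
A move that does not fit the target can be produced by one agent on which the target is incorrect. It therefore suffices to force mistakes with noise at most $\nu$.

Make $q\nu$ top moves in the basic block with $q$ hypotheses. Some type is hit at most $\nu$ times, so $\opt_{\Wtd}(\nu)\ge q\nu\ge K\nu/4$. Theorem~\ref{thm:wtd-lower} also applies. Together they settle the case $d=1$.

Let $d\ge2$, and put $f(\mu)=\mu K\nu$ and $g(\mu)=dB\ln(\mu K)/\ln\mu$. The two bounds just mentioned are $\Omega(f(2))$ and $\Omega(g(\rho))$, and $g(\rho)\ge dB$. If $f(2)\ge g(2)$ or $f(\rho)\le g(\rho)$, they are already $\Omega(\min_\mu\{f(\mu)+g(\mu)\})$. Otherwise, by continuity, $f(\mu)=g(\mu)$ for some $\mu\in(2,\rho)$, and it suffices to force $\Omega(g(\mu))$ mistakes. If $K\le\mu^{16}$, then $g(\mu)\le17dB$ and we are done.

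So let $K>\mu^{16}$. Choose a prime $p$ with $q/4<p\le q/2$, so that $p>K/16\ge\sqrt K$. Put $\lambda=\lceil\mu\rceil\le\mu^2$ and $D=\lfloor\ln K/(8\ln\lambda)\rfloor\ge1$. Then $\lambda^{4D}\le\sqrt K\le p$ and
\[
\frac{\ln K}{32\ln\mu}\le D\le\frac{\ln K}{8\ln\mu}.
\]
The epoch in \eqref{eq:epoch} has $\lfloor8b/p\rfloor\le2B/(\mu K)$. Indeed, the left side is zero if $b\le K/128$, and otherwise $8b/p\le2L/(\lambda K)$.

Take the sum of $\lfloor d/2\rfloor$ blocks from Lemma~\ref{lem:amplify}. It has dimension at most $d$, and forces at least $\lfloor d/2\rfloor DB/384=\Omega(g(\mu))$ mistakes. The noise is at most
\[
\frac d2\cdot\frac{\ln K}{8\ln\mu}\cdot\frac{2B}{\mu K}\le\frac{g(\mu)}{\mu K}=\frac{f(\mu)}{\mu K}=\nu .\qedhere
\]
\end{proof}

\end{document}
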